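\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}

\begin{document}

\title{{\bf Sharp girth bounds for circular coloring of signed planar graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naserasr, building on work of Jafari, recently showed that signed planar graphs of negative girth at least $g$ have circular chromatic number less than $\frac{2g}{g-2}$. We prove that $\frac{2g}{g-2}$ is the exact supremum for every even $g\ge4$, and that the supremum is at least $\frac{6g+2}{3g-5}$ for every odd $g\ge 5$. We also prove that for no $g\geq4$ can the hypothesis be weakened by one, even if all short cycles are excluded. Consequently, the least girth forcing a signed planar graph to be circular $\frac{2\ell}{\ell-1}$-colorable, or equivalently to map to $C^*_\ell$, is exactly $2\ell$ for every $\ell\ge2$. This answers a question recorded by Beaudou, Haxell, Nurse, Sen, and Wang. In particular, their girth bound $6$ for circular $3$-coloring is tight in the plane: some signed planar graph of girth $5$ has circular chromatic number at least $\frac{16}{5}$.
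\end{abstract}

\section{Introduction}

Planar graphs without short cycles need few colors. Gr\"otzsch's theorem is the classical instance, and circular coloring allows one to ask for the exact trade-off between girth and number of colors. We study this trade-off for signed graphs.

A \emph{signed graph} is a graph in which each edge is positive or negative. The sign of a walk is the product of the signs of its edges, and the \emph{negative girth} is the length of a shortest negative cycle. \emph{Switching} at a vertex reverses the signs of the edges at that vertex. For real $r\ge2$, a \emph{circular $r$-coloring} places the vertices on a circle of circumference $r$ so that
\begin{itemize}
\item the ends of each negative edge are at distance at least $1$, and
\item the ends of each positive edge are at distance at most $\frac r2-1$.
\end{itemize}
The least such $r$ is the \emph{circular chromatic number} $\chi_c$. This notion is due to Naserasr, Wang, and Zhu~\cite{NWZ}. We use the sign convention of~\cite{N,WZ}, in which ordinary graphs are the all-negative signed graphs. It is opposite to that of~\cite{BHNSW,NWZ}, which makes no difference to statements about girth.

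Let $\PP_g$ and $\NN_g$ be the classes of signed planar graphs of girth at least $g$ and of negative girth at least $g$, respectively, so that $\PP_g\subseteq\NN_g$. The circular chromatic number of a class is the supremum over its members. We write
$$\rho(x)=\frac{2x}{x-2}.$$
This is a decreasing involution of $(2,\infty)$. In 2026, Jafari~\cite{J} used a lemma of Alon, Buci\'c, and Davies to obtain nearly optimal bounds on circular flows, and Naserasr extended the method to prove the following.

\begin{theorem}{\rm\cite{N}}\label{thm:upper}
For every integer $g\ge3$, every $G\in\NN_g$ satisfies $\chi_c(G)<\rho(g)$.
\end{theorem}

How sharp is this? When $4$ divides $g$, subdividing examples of Kardo\v s, Narboni, Naserasr, and Wang~\cite{KNNW} shows that $\rho(g)$ cannot be lowered. For $g=3$, Wang and Zhou~\cite{WZ} found an example with circular chromatic number $5=\rho(3+\frac13)$. Our first result gives the exact value for all even $g$ and extends the bound of Wang and Zhou to all odd $g$.

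\begin{theorem}\label{thm:negative}
Let $g\ge4$.
\begin{enumerate}[(1)]
\item If $g$ is even, then $\chi_c(\NN_g)=\rho(g)=\frac{2g}{g-2}$.
\item If $g$ is odd, then $\chi_c(\NN_g)\ge\rho(g+\frac13)=\frac{6g+2}{3g-5}$.
\end{enumerate}
\end{theorem}

Some of these examples contain positive triangles. Our second result excludes short cycles of both signs.

\begin{theorem}\label{thm:girth}
For every $g\ge3$ we have $\chi_c(\PP_g)>\rho(g+1)$. Hence, for every integer $N\ge4$, the least girth that forces a signed planar graph to be circular $\frac{2N}{N-2}$-colorable is exactly $N$.
\end{theorem}

Beaudou, Haxell, Nurse, Sen, and Wang~\cite{BHNSW} proved that signed planar and projective-planar graphs of girth at least $6$ are circular $3$-colorable. They showed that $6$ is optimal in the projective plane and left the planar case open. That case is $N=6$ of Theorem~\ref{thm:girth}, and our construction gives more.

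\begin{corollary}\label{cor:five}
There is a signed planar graph of girth $5$ with circular chromatic number at least $\frac{16}5$. Thus $\frac{16}5\le\chi_c(\PP_5)\le\frac{10}3$.
\end{corollary}

\paragraph{Homomorphisms.}
A \emph{homomorphism} of signed graphs is a mapping that preserves adjacency and the signs of closed walks. In our convention, $C^*_\ell$ is a negative cycle of length $\ell$ with a positive loop at each vertex. A signed graph maps to $C^*_\ell$ if and only if it is circular $\frac{2\ell}{\ell-1}$-colorable~\cite{NW}. In~\cite{BHNSW} it is asked for the least integer $f(\ell)$ such that all signed planar graphs of girth at least $f(\ell)$ map to $C^*_\ell$. Taking $N=2\ell$ in Theorem~\ref{thm:girth} answers this question.

\begin{theorem}\label{thm:hom}
For every $\ell\ge2$ we have $f(\ell)=2\ell$.
\end{theorem}

The next subsection relates these results to earlier work. Section~\ref{sec:prelim} sets up the tools, including two gadgets that forbid certain colorings of a face. Section~\ref{sec:even} proves Theorem~\ref{thm:negative}(1). Section~\ref{sec:links} proves Theorem~\ref{thm:negative}(2), Theorem~\ref{thm:girth}, and Corollary~\ref{cor:five}. Section~\ref{sec:discussion} describes what remains open.

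\subsection{Further Context}

The upper bounds in all our statements come from Theorem~\ref{thm:upper}; the lower bounds are our contribution. The value $f(2)=4$ was known, with the lower bound due to Kardo\v s and Narboni~\cite{KN}. Their example is also the case $g=3$ of Theorem~\ref{thm:girth}. For $\ell=3$ it was known that $f(3)\in\{5,6\}$, see~\cite{BHNSW}.

Theorem~\ref{thm:negative} also determines the threshold for most real values of $r$.

\begin{corollary}
Let $2<r\le4$, and suppose that $x=\frac{2r}{r-2}$ does not lie in $(g,g+\frac13]$ for any odd integer $g$. Then the least negative girth that forces a signed planar graph to be circular $r$-colorable is $\lceil x\rceil$.
\end{corollary}

\begin{proof}
Since $r=\rho(x)$, negative girth $\lceil x\rceil$ suffices by Theorem~\ref{thm:upper}. For $g=\lceil x\rceil-1$, Theorem~\ref{thm:negative} (or~\cite{WZ}, if $g=3$) gives $\chi_c(\NN_g)>\rho(x)$.
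\end{proof}

By the duality of Li, Naserasr, Wang, and Zhu~\cite{LNWZ}, our results can be read as statements about circular flows in mono-directed signed graphs. For instance, for every $N\ge4$ there is an $(N-1)$-edge-connected signed planar graph with no circular $\frac{2N}{N-2}$-flow.

Several ingredients have earlier sources. The recursion in Section~\ref{sec:even} adapts the nested $4$-cycles of~\cite{KNNW,NWZ}, where each level gains a small amount. Our annuli descend from the octahedral gadget with a negative inner triangle used for $g=3$ in~\cite{KN,WZ}. They are analyzed by winding numbers, a standard method for which we refer to~\cite{NPW}. Assembling two-terminal gadgets into an odd wheel is familiar from work on Jaeger's circular flow conjecture, see~\cite{HLWZ}.

\section{Preliminaries}\label{sec:prelim}

The length of a walk $W$ is denoted by $|W|$. When we add a \emph{positive path} to a graph, all its edges are positive. When we add a \emph{negative path}, exactly one of its edges is negative. In both cases the internal vertices are new.

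\subsection*{Rescaled colorings}

For real $c>1$, let $\|\cdot\|$ be the distance from $0$ in $\mathbb R/2c\mathbb Z$. A \emph{$c$-map} of a signed graph is a mapping $\varphi$ of its vertices to $\mathbb R/2c\mathbb Z$ such that $\|\varphi(v)-\varphi(u)\|\le1$ for every positive edge $uv$ and $\|\varphi(v)-\varphi(u)-c\|\le1$ for every negative edge $uv$. This is a circular $\rho(2c)$-coloring multiplied by $c-1$. Hence a signed graph with no $c$-map has $\chi_c>\rho(2c)$. Translations and negation preserve $c$-maps, and switching at $v$ corresponds to adding $c$ to $\varphi(v)$.

Given a $c$-map, the \emph{increment} of an edge traversed from $u$ to $v$ is the number in $[-1,1]$ representing $\varphi(v)-\varphi(u)$ if the edge is positive, and $\varphi(v)-\varphi(u)-c$ if it is negative. Increments are unchanged by switching. For a walk $W$ from $u$ to $v$, let $h(W)$ be the sum of its increments. Then $|h(W)|\le|W|$ and, modulo $2c$,
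$$h(W)\equiv\begin{cases}\varphi(v)-\varphi(u)&\text{if $W$ is positive,}\\ \varphi(v)-\varphi(u)+c&\text{if $W$ is negative.}\end{cases}$$
We use the following consequences freely.
\begin{itemize}
\item The colors of the ends of a path of length $L$ are at distance at most $L$ if the path is positive, and at least $c-L$ if it is negative.
\item A positive closed walk $W$ with $|W|<2c$ has $h(W)=0$.
\item The \emph{slack} $|W|-h(W)$ is nonnegative and additive under concatenation.
\end{itemize}

Given $g$ and $c$, we always write
$$\theta=2c-g,\qquad \eta=\lfloor g/2\rfloor+1-c.$$
Thus $\theta+2\eta$ equals $1$ for odd $g$ and $2$ for even $g$. We call $c$ \emph{admissible} for $g$ if either $g$ is odd and $\frac13<\theta\le1$, or $g$ is even and $\frac23<\theta\le1$. In both cases
$$0\le\eta<\theta\le1 .$$

\subsection*{Fillings and links}

For a cycle $C$, a \emph{$C$-path} is a path of positive length that has both ends on $C$ and shares no other vertex and no edge with $C$.

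\begin{lemma}\label{lem:glue}
Let $G$ be the union of signed graphs $G_1,\dots,G_p$, any two of which intersect exactly in a cycle $C$.
\begin{enumerate}[(1)]
\item If each $G_i$ has girth at least $g$ and each $C$-path has length at least $g/2$, then $G$ has girth at least $g$. When $|C|=g$, the second hypothesis follows from the first.
\item If $C$ is a negative $g$-cycle and each $G_i$ has negative girth at least $g$, then so does $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A cycle contained in no $G_i$ contains two edge-disjoint $C$-paths. If $|C|=g$, each $C$-path forms a cycle of some $G_i$ with an arc of $C$ of length at most $g/2$.

(2) The two arcs of $C$ between the ends of a $C$-path $W$ have opposite signs. One of them forms a negative cycle with $W$. So the other, which has the same sign as $W$, is no longer than $W$. In a negative cycle contained in no $G_i$, replace every $C$-path by this arc. We obtain a negative closed walk in $C$, which has length at least $g$.
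\end{proof}

A \emph{filling} is a plane graph of girth $g$ whose outer face is bounded by a cycle $C=v_0v_1\cdots v_{g-1}$, with indices modulo $g$, and whose edges outside $C$ are signed. In a $c$-map of a filling, the edges of $C$ are ignored. We \emph{insert} a filling into a face bounded by a $g$-cycle by identifying that cycle with $C$. By Lemma~\ref{lem:glue}, insertion preserves girth at least $g$.

A \emph{link} is a signed plane graph with two terminals $x,y$ on its outer face, at distance at least $g/2$. For a given $c$, it has \emph{gap} $\delta$ if all its $c$-maps satisfy $\|\varphi(x)-\varphi(y)\|\le c-\delta$.

\begin{lemma}\label{lem:wheel}
Let $c>g/2$. If some link in $\PP_g$ has a gap $\delta>\eta$, then some member of $\PP_g$ has no $c$-map. The same holds for $\NN_g$.
\end{lemma}

\begin{proof}
Put $L=\lfloor g/2\rfloor$. Form a \emph{spoke} by switching the link at $y$ and adding a positive $xy$-path of length $L$. Take an odd cycle of length at least $g$ with all edges negative, and join a new vertex to each of its vertices by a copy of the spoke. The result is planar. A cycle that is neither the rim nor contained in a copy of the link has length at least $L+\lceil g/2\rceil=g$ if it lies in one spoke, and at least $2L+1\ge g$ otherwise.

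Suppose that there is a $c$-map, and let the hub have color $0$. Each rim vertex has its color in $[\delta,L]$ or in $[-L,-\delta]$. Since $L-\delta<L-\eta=c-1$, adjacent rim vertices use different intervals. This is impossible on an odd cycle.
\end{proof}

\subsection{Properties of annuli}

An \emph{annulus} consists of an outer cycle $C=v_0\cdots v_{g-1}$, a disjoint inner cycle $Z=z_0\cdots z_{g-1}$, and $p$ paths called \emph{legs}. The leg $(a,b,L)^{\pm}$ is a path of length $L$ and of the indicated sign from $v_a$ to $z_b$. Here $a$ and $b$ are integers, and subscripts are read modulo $g$. Let the legs be $(a_i,b_i,L_i)$ for $1\le i\le p$, and put $(a_{i+p},b_{i+p},L_{i+p})=(a_i+g,b_i+g,L_i)$. We require that $b_p<b_1+g$ and that, for all $i$,
\begin{gather}
a_i\le a_{i+1},\qquad b_i\le b_{i+1},\qquad |a_i-b_i|\le L_i\le g/2,\label{eq:A1}\\
(a_{i+1}-a_i)+(b_{i+1}-b_i)+L_i+L_{i+1}=g.\label{eq:A2}
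\end{gather}
The edge $z_{b_1-1}z_{b_1}$ is the only negative edge of $Z$.

\begin{lemma}
Every annulus is a filling.
\end{lemma}

\begin{proof}
The monotonicity in~\eqref{eq:A1} gives a plane drawing. For $i<i'<i+p$, put $A=a_{i'}-a_i$, $B=b_{i'}-b_i$, and $L=L_i+L_{i'}$. A cycle that uses exactly these two legs has one of the lengths
$$L+A+B,\qquad L+(g-A)+(g-B),\qquad L+g\pm(A-B).$$
Summing~\eqref{eq:A2} shows that the first equals $g+\sum_{i<l<i'}(g-2L_l)\ge g$. The same argument for $i'$ and $i+p$ bounds the second. The last two are at least $g$, because $|A-B|\le L$ by~\eqref{eq:A1}. It follows that every $C$-path has length at least $g/2$, so cycles using more than two legs also have length at least $g$.
\end{proof}

Given a $c$-map $\varphi$ of an annulus, define $\Phi:\mathbb Z\to\mathbb R/2c\mathbb Z$ by $\Phi(i)=\varphi(z_i)$ for $b_1\le i<b_1+g$ and $\Phi(i+g)=\Phi(i)+c$ for all $i$. A leg $(a,b,L)^+$ gives $\|\Phi(b)-\varphi(v_a)\|\le L$. A leg $(a,b,L)^-$ gives $\|\Phi(b+g)-\varphi(v_a)\|\le L$, or equivalently $\|\Phi(b)-\varphi(v_a)\|\ge c-L$. Our obstruction comes from going twice around $Z$.

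\begin{lemma}\label{lem:lap}
Let $i_0\le i_1\le\dots\le i_q=i_0+2g$ be integers. Let $\lambda_0,\dots,\lambda_q$ be real representatives of $\Phi(i_0),\dots,\Phi(i_q)$ with $\lambda_q=\lambda_0$. Then at least one of the numbers
$$e_l=(i_l-i_{l-1})+|\lambda_l-\lambda_{l-1}|-g\qquad(1\le l\le q)$$
is at least $\theta$.
\end{lemma}

\begin{proof}
Let $W_l$ be the walk of length $i_l-i_{l-1}$ along $Z$ from position $i_{l-1}$ to position $i_l$. Then $h(W_l)\equiv\lambda_l-\lambda_{l-1}\pmod{2c}$. If $e_l<\theta$, the two sides differ by less than $g+\theta=2c$ and so are equal. If this happens for every $l$, summing gives $2h(Z)=0$. But $h(Z)\equiv c\pmod{2c}$, since $Z$ is negative.
\end{proof}

We need one annulus for odd $g$ and one for $g\equiv2\pmod4$.

\begin{lemma}\label{lem:oddannulus}
Let $g=2m-1\ge5$, $j=\lfloor\frac{m-1}2\rfloor$, and $k=\lfloor\frac m2\rfloor$. There is a filling $A$ such that, for admissible $c$, no $c$-map of $A$ gives $v_0,v_1,v_{k+1},v_{k+2},v_{2k+1}$ the respective colors
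$$0,\qquad 1-s_1,\qquad j+1-s_2,\qquad j+2-s_3,\qquad m-s_4$$
with $0\le s_1\le s_2\le s_3\le s_4<\theta$.
\end{lemma}

\begin{proof}
We have $1\le j\le k\le j+1$, $g=2j+2k+1$, and $c=m-\eta$. Let $A$ be the annulus with the six legs
\begin{gather*}
(-2j,\,-2j,\,1)^-,\qquad (0,\,k-2j,\,k)^-,\qquad (0,\,k-j+1,\,j+k)^-,\\
(1,\,2k-j,\,j+1)^+,\qquad (k+1,\,2k-j,\,j+k)^-,\qquad (k+2,\,2k-j,\,j+k)^-.
\end{gather*}
Substitution verifies~\eqref{eq:A1} and~\eqref{eq:A2}. Note that $v_{-2j}=v_{2k+1}$.

Suppose that a $c$-map as in the statement exists. By the fourth leg, $\Phi(2k-j)$ has a representative $\lambda_1\in[-j-s_1,\,j+2-s_1]$. The last two legs exclude the open intervals of radius $1-\eta>\frac12$ about $j+1-s_2$ and $j+2-s_3$. Their union is $(j+\eta-s_2,\ j+3-\eta-s_3)$. Its right end exceeds $j+2$, because $s_3<\theta\le1-\eta$. Hence $\lambda_1\le j+\eta-s_2$. Together with the first three legs, this gives the following representatives.
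$$
\begin{array}{c|c|l}
l&i_l&\text{range of }\lambda_l\\ \hline
0&-2j&[\eta-s_4-1,\ \eta-s_4+1]\\
1&2k-j&[-j-s_1,\ j+\eta-s_2]\\
2&3k+1&[-k,\ k]\\
3&3k+j+2&[-j-k,\ j+k]
\end{array}
$$
With $i_4=i_0+2g=2j+4k+2$ and $\lambda_4=\lambda_0$, we obtain
$$e_1\le\max\{s_4-s_2,\ \eta+s_1-s_4\},\quad e_2\le\max\{s_1,\ \eta-s_2\},\quad e_3\le0,\quad e_4\le|\eta-s_4|.$$
All four are less than $\theta$, contrary to Lemma~\ref{lem:lap}.
\end{proof}

\begin{lemma}\label{lem:evenannulus}
Let $g=4n+2$ and $1\le t\le n$, and let $B_t$ be the annulus with the four legs
\begin{gather*}
(-2n,\,t-1-2n,\,t)^-,\qquad(0,\,t-n,\,n+1-t)^-,\\
(t,\,n+1,\,n+t)^+,\qquad(t+n+1,\,n+1,\,2n+1-t)^-.
\end{gather*}
For admissible $c$, no $c$-map of $B_t$ gives $v_0,v_t,v_{t+n+1},v_{2n+2}$ the respective colors
$$0,\qquad t-s_1,\qquad t+n+1-s_2,\qquad 2n+2-s_3$$
with $0\le s_1\le s_2\le s_3<\theta+\eta$, $s_1<\theta$, and $s_3-s_2<\theta$.
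\end{lemma}

\begin{proof}
Again substitution verifies~\eqref{eq:A1} and~\eqref{eq:A2}. Here $c=2n+2-\eta$ and $v_{-2n}=v_{2n+2}$. Suppose that such a $c$-map exists. By the third leg, $\Phi(n+1)$ has a representative $\lambda_1\in[-n-s_1,\,n+2t-s_1]$. The fourth leg excludes $(n+\eta-s_2,\ n+2t+2-\eta-s_2)$. The right end exceeds $n+2t$, because $s_2<\theta+\eta=2-\eta$. Using also the first two legs, we have the following representatives.
$$
\begin{array}{c|c|l}
l&i_l&\text{range of }\lambda_l\\ \hline
0&t-1-2n&[\eta-s_3-t,\ \eta-s_3+t]\\
1&n+1&[-n-s_1,\ n+\eta-s_2]\\
2&t+3n+2&[t-n-1,\ n+1-t]
\end{array}
$$
With $i_3=i_0+2g=t+6n+3$ and $\lambda_3=\lambda_0$, we obtain
$$e_1\le\max\{s_3-s_2,\ \eta+s_1-s_3\},\qquad e_2\le\max\{s_1,\ \eta-s_2\},\qquad e_3\le|\eta-s_3|.$$
All three are less than $\theta$, contrary to Lemma~\ref{lem:lap}.
\end{proof}

\section{Even negative girth}\label{sec:even}

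In view of Theorem~\ref{thm:upper}, the following is a reformulation of Theorem~\ref{thm:negative}(1).

\begin{theorem}\label{thm:even}
Let $g=2m\ge4$ and $c=m+\varepsilon$ with $\varepsilon>0$. Then some member of $\NN_g$ has no $c$-map. If $m$ is even, it can be chosen in $\PP_g$.
\end{theorem}

\begin{proof}
First let $m=2k$. By~\cite{KNNW}, there are signed bipartite planar simple graphs with circular chromatic number arbitrarily close to $4=\rho(4)$. Since $c/k>2$, one of them has no $(c/k)$-map. Replace each of its edges by a path of length $k$ and the same sign. The result lies in $\PP_g$ and has no $c$-map.

Now let $m=2n+1$. We construct signed plane graphs $H_0,H_1,\dots$ of negative girth $g$. The outer face of each is bounded by a negative $g$-cycle containing a \emph{marked} path $P$ of length $m+1$, and
\begin{equation}\label{eq:ind}
|h(P)|\le m+1-i\varepsilon\quad\text{in every $c$-map of }H_i.
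\end{equation}
Once $i\varepsilon>m+1$, the graph $H_i$ has no $c$-map.

Let $H_0$ be a negative $g$-cycle. To construct $H_{i+1}$, take a cycle consisting of a positive path $P=p_0p_1\cdots p_{m+1}$ and a negative path $S$ of length $m-1$. Inside it, draw
\begin{itemize}
\item a positive path $P'=p_0p'_1\cdots p'_mp_{m+1}$,
\item positive edges $p_1p'_1$ and $p_mp'_m$, and
\item a negative path $Q$ of length $m$ from $u=p_{n+1}$ to $u'=p'_{n+1}$.
\end{itemize}
See Figure~\ref{fig:step}. A negative cycle uses exactly one of $S$ and $Q$. The rest of it has length at least $m+1$ in the first case and at least $m$ in the second. So the negative girth is $g$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=2mm}]
\draw[blue,thick] (-4,0)--(-3,1)--(3,1)--(4,0)--(3,-1)--(-3,-1)--cycle;
\draw[blue,thick] (-3,1)--(-3,-1) (3,1)--(3,-1);
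\draw[red,thick,dashed] (0,1)--(0,-1);
\node[v,label=left:$p_0$] at (-4,0){};
\node[v,label=right:$p_{m+1}$] at (4,0){};
\node[v,label=above:$p_1$] at (-3,1){};
\node[v,label=above:$p_n$] at (-1,1){};
\node[v,label=above:$u$] at (0,1){};
\node[v,label=above:$p_{n+2}$] at (1,1){};
\node[v,label=above:$p_m$] at (3,1){};
\node[v,label=below:$p'_1$] at (-3,-1){};
\node[v,label=below:$u'$] at (0,-1){};
\node[v,label=below:$p'_m$] at (3,-1){};
\node at (.3,0){$Q$};\node at (-1.6,0){$H_i$};\node at (1.7,0){$H_i$};
\end{tikzpicture}
\caption{The graph $H_{i+1}$, with the path $S$ omitted.}\label{fig:step}
\end{figure}

Each of the two faces incident with $Q$ is bounded by a negative cycle of length $m+n+1+n=g$. Paste a copy of $H_i$ into each, switched so that the signs on the boundary agree. The marked path of one copy is $Q$ together with the edge $up_n$, and that of the other is $Q$ together with $up_{n+2}$. This is $H_{i+1}$. By Lemma~\ref{lem:glue}(2), its negative girth is $g$.

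Consider a $c$-map of $H_{i+1}$. The two triangles and the cycle $p_1\cdots p_mp'_m\cdots p'_1$ are positive and shorter than $2c$, so each has increment sum $0$. Hence $h(P)=h(P')$. Negating the map if necessary, write this common value as $m+1-s\ge0$. Let $a,a'\in[0,s]$ be the slacks of $P$ up to $u$ and of $P'$ up to $u'$. The path $u\cdots p_1p'_1\cdots u'$ has length $m$ and increment sum $a-a'$. Therefore $|a-a'|\le m$ and
$$h(Q)\equiv c+a-a'\pmod{2c},\qquad |h(Q)|\le m<c .$$

If $a\le a'$, then $h(Q)=c+a-a'$. The edge from $p_n$ to $u$ has increment at least $1-a$. So the first marked path, read from $p_n$ to $u'$, has increment sum at least
$$c+1-a'\ge h(P)+\varepsilon .$$
If $a>a'$, then $Q$ read from $u'$ to $u$ has increment sum $c-a+a'$. The edge from $u$ to $p_{n+2}$ has increment at least $1-(s-a)$. So the second marked path has increment sum at least
$$c+1-s+a'\ge h(P)+\varepsilon .$$
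In either case, \eqref{eq:ind} for $H_i$ gives $h(P)\le m+1-(i+1)\varepsilon$, as required.
\end{proof}

\section{Girth thresholds and odd negative girth}\label{sec:links}

By Lemma~\ref{lem:wheel}, the remaining lower bounds reduce to constructing links with a gap larger than $\eta$. We do this according to the residue of $g$ modulo $4$.

When $g=2m-1$, a filling can be \emph{opened} into a link as follows. Delete the edges of the arc $v_mv_{m+1}\cdots v_g$ and any resulting isolated vertices, make all edges of $P=v_0\cdots v_m$ positive, and take $x=v_0$ and $y=v_m$. The deleted arc has length $m-1$, so $x$ and $y$ are now at distance $m$. The path $P$ lies on the outer face.

\subsection*{Girth congruent to $1$ modulo $4$}

\begin{proposition}\label{prop:one}
Let $g=4j+1\ge5$. There is a link in $\PP_g$ that has gap $\theta$ for every admissible $c$.
\end{proposition}

\begin{proof}
Put $m=2j+1$, so that $k=j$ in Lemma~\ref{lem:oddannulus}, and open the filling $A$. If $P$ had slack less than $\theta$, the slacks of its initial segments would give a coloring excluded by that lemma. Applying this also to $-\varphi$, we see that every $c$-map satisfies
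\begin{equation}\label{eq:short}
|h(P)|\le m-\theta<c .
\end{equation}

Take two copies of this link, with paths $P=p_0\cdots p_m$ and $P'=p'_0\cdots p'_m$. Identify their terminals so that $C=P\cup P'$ bounds an inner face. In this face add a vertex $w$ and join it
\begin{itemize}
\item to $x$ and to $p'_{2j}$ by positive paths of lengths $j+1$ and $j$, respectively, and
\item to each of $p_j$ and $p_{j+1}$ by a negative path of length $2j$.
\end{itemize}
Two of these paths and an arc of $C$ form a cycle. Its length is at least $4j+1$ for the pairs of ends $\{x,p_j\}$, $\{p_j,p_{j+1}\}$, $\{p_{j+1},p'_{2j}\}$, $\{p'_{2j},x\}$, and at least $4j+2$ for the other two pairs. Every $C$-path, whether through $w$ or in a copy of $A$, has length at least $m$. Each copy together with $C$ has girth at least $g$, as its terminals are at distance $m$. By Lemma~\ref{lem:glue}(1) the girth is at least $g$, and $x$ and $y$ are still at distance $m$.

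In a $c$-map we have $h(P)\equiv h(P')\pmod{2c}$, so $h(P)=h(P')$ by~\eqref{eq:short}. We may assume that this value is $m-s\ge0$ and that $\varphi(x)=0$. Suppose that $s<1-\eta$. The positive $g$-cycle through $w$, $x$, and $p'_{2j}$ has increment sum $0$, which gives $\varphi(w)\in[j-s,j+1]$. Also $\varphi(p_j)\in[j-s,j]$ and $\varphi(p_{j+1})\in[j+1-s,j+1]$, and these two colors differ by at most $1$. So $\varphi(w)$ is within $\max\{s,\frac12\}<1-\eta$ of one of them. But the negative paths force both distances to be at least $c-2j=1-\eta$.

Hence $s\ge1-\eta$, and $\|\varphi(x)-\varphi(y)\|\le m-1+\eta=c-\theta$.
\end{proof}

\subsection*{Girth congruent to $2$ modulo $4$}

Let $g=4n+2$ and $1\le t\le n$. We define a link $E_t$. Its outer cycle consists of positive $xy$-paths $P=p_0\cdots p_{2n+1}$ and $P'=p'_0\cdots p'_{2n+1}$. Inside it, add a negative path $Q$ of length $2n+1$ from $p_{n+1}$ to $p'_n$. All three cycles now have length $g$. Let
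$$R=r_0r_1\cdots r_{4n+3}$$
be the $xy$-path that follows $P$, then $Q$, then $P'$. Thus $Q$ runs from $r_{n+1}$ to $r_{3n+2}$. Insert a copy of $B_t$ into each inner face so that, for $0\le i\le2n+2$,
$$v_i=r_{n+1-t+i}\ \text{ in the face at $x$},\qquad v_i=r_{2n+2-t+i}\ \text{ in the face at $y$}.$$
We make these insertions after switching so that all edges of $R$ are positive, and then undo the switching. The resulting link $E_t$ has girth $g$. It is bipartite, since all its faces have even length.

\begin{proposition}\label{prop:two}
For admissible $c$, every $c$-map of $E_t$ satisfies $|h(P)|\le2n+1-\theta$. In particular, $E_t$ has gap $\theta$.
\end{proposition}

\begin{proof}
The outer cycle is positive and shorter than $2c$, so $h(P)=h(P')$. Suppose, after negating if necessary, that $P$ and $P'$ have slack $\gamma<\theta$. Since $R$ is negative,
$$h(R)\equiv h(P)+c=4n+3-(\gamma+\eta)\pmod{2c}.$$
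The slack of $R$ lies between $0$ and $2\gamma+2|Q|<\gamma+2c$. So it equals $\gamma+\eta$, which is less than $\theta+\eta$ and hence less than $2\theta$. Therefore one of the two parts into which $r_{2n+2}$ divides $R$ has slack less than $\theta$.

If the part after $r_{2n+2}$ does, consider the copy of $B_t$ in the face at $x$. There $v_0\cdots v_t$ is a subpath of $P$ and $v_{t+n+1}=r_{2n+2}$. Otherwise consider the copy in the face at $y$. There $v_t=r_{2n+2}$ and $v_{t+n+1}\cdots v_{2n+2}$ is a subpath of $P'$. In the chosen copy, each of $v_0\cdots v_t$ and $v_{t+n+1}\cdots v_{2n+2}$ has slack less than $\theta$, and $v_0\cdots v_{2n+2}$ has slack less than $\theta+\eta$. This contradicts Lemma~\ref{lem:evenannulus}.
\end{proof}

\subsection*{Negative girth congruent to $3$ modulo $4$}

We now build a bipartite link of girth $2g$ and halve its lengths.

\begin{proposition}\label{prop:halve}
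Let $g\equiv3\pmod4$ and $g\ge7$. There is a link in $\NN_g$ that has gap $\theta$ whenever $\frac13<\theta\le\frac12$.
\end{proposition}

\begin{proof}
Write $g=2n+1$, so that $n\ge3$ is odd. The number $c'=2c=2n+2-2\eta$ is admissible for $2g=4n+2$, with $2\theta$ and $2\eta$ in the roles of $\theta$ and $\eta$. Take the link $E_3$ for $2g$, add a pendant positive edge $yy'$, and let $P^+$ be $P$ followed by this edge. Identify the vertices $x$, and the vertices $y'$, of two copies of this graph, so that the two copies of $P^+$ bound an inner face. In that face join the two copies of $p_{n+1}$ by a negative path of length $2n$. Call the result $D$.

In each copy, $x$ and $y'$ are at distance $2n+2$, and $p_{n+1}$ is at distance $n+1$ from both. So $D$ is bipartite of girth at least $2g$, and $x$ and $y'$ are at distance $2n+2$ in $D$.

Consider a $c'$-map of $D$. By Proposition~\ref{prop:two}, both copies of $P^+$ satisfy $|h(P^+)|\le2n+2-2\theta<c'$. Their increment sums are congruent modulo $2c'$, and hence equal. We may write them as $2n+2-s\ge0$. The colors of the two copies of $p_{n+1}$ then differ by at most $s$, so $s\ge c'-2n=2-2\eta$. Thus
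\begin{equation}\label{eq:D}
\|\varphi(x)-\varphi(y')\|\le2n+2\eta=c'-2\theta .
\end{equation}

Call a vertex of $D$ \emph{even} or \emph{odd} according to its distance from $x$. Both $x$ and $y'$ are even. We claim that odd vertices have degree $2$ or $3$. In each copy of $E_3$, the legs of the two annuli meet $R$ at the positions
$$n-2,\ n+1,\ 2n+2,\ 3n\qquad\text{and}\qquad 2n-1,\ 2n+2,\ 3n+3,\ 4n+1 .$$
The only other vertices of $R$ of degree more than $2$ in $D$ are $r_0$, $r_{3n+2}$, and $r_{4n+3}$. The odd positions among all these are
$$n-2<2n-1<3n<3n+2<4n+1<4n+3 .$$
They are distinct, so each gives a vertex of degree $3$. Apart from the vertices of $R$, only the vertices $z_{n+1}$ of the annuli have degree more than $3$. Each is joined to $r_{n+1}$ or $r_{2n+2}$ by a leg of length $n+3$, and so is even. This proves the claim.

Obtain $D'$ from $D$ by deleting every odd vertex $z$ and joining each two of its neighbors by an edge, with the sign of the path between them through $z$. By the claim, $D'$ is plane, with $x$ and $y'$ on the outer face. Each walk in $D'$ gives a walk in $D$ of the same sign and twice the length. So $D'$ is a link in $\NN_g$ with terminals $x$ and $y'$.

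Finally, if $\psi$ is a $c$-map of $D'$, then $2\psi$ extends to a $c'$-map of $D$. Indeed, given an odd vertex $z$, switch at its neighbors so that its edges are positive. The colors of these neighbors are pairwise within distance $2$ on a circle of length $2c'>6$. They therefore lie in an arc of length $2$, and we give $z$ its midpoint. By~\eqref{eq:D}, the link $D'$ has gap $\theta$.
\end{proof}

\subsection*{Girth congruent to $3$ modulo $4$}

The link $D'$ contains triangles, so Theorem~\ref{thm:girth} needs another argument in this case. Let $g=4n-1$ with $n\ge2$, and let $c=2n$. Then $\theta=1$ and $\eta=0$. Since $c$ is an integer, rounding all colors down turns a $c$-map into an integer-valued $c$-map.

A \emph{pattern} assigns colors in $\mathbb Z/2c\mathbb Z$ to some vertices of the cycle $C=v_0\cdots v_{g-1}$. It is \emph{blocked} if there is a filling in which it does not extend to an integer-valued $c$-map. Being blocked is preserved by symmetries of $C$ and by translating or negating the colors. By switching, it depends only on the colors modulo $c$.

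\begin{lemma}\label{lem:tripod}
Let $\alpha,\beta\le c-1$ be positive integers with $\alpha+\beta\ge c$. Suppose that a subpath of $C$ goes from $u_1$ to $u_2$ in $\alpha$ steps and on to $u_3$ in $\beta$ steps. Fix a pattern giving $u_1,u_2,u_3$ colors congruent to $a$, $a+\alpha$, $a+\alpha+\beta$ modulo $c$. Join a new vertex $w$ to $u_1,u_2,u_3$ by paths of lengths $\beta$, $g-\alpha-\beta$, $\alpha$, respectively.

The result is a filling with three inner faces, each of length $g$. The paths can be signed so that the pattern determines the colors along $u_1\cdots w\cdots u_3$ in every integer-valued extension, and these colors are congruent to $a,a+1,\dots,a+\alpha+\beta$ modulo $c$.
\end{lemma}

\begin{proof}
The four faces have length $g$, and the other three cycles have lengths $2(\alpha+\beta)$, $2(g-\alpha)$, and $2(g-\beta)$, all at least $2c$. By switching and translating, we may assume that the colors are $0$, $\alpha$, $\alpha+\beta$. Make all three paths positive. They exclude for $w$ the integers in
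$$[\beta+1,\ 2c-\beta-1],\qquad[2c-\beta,\ 2\alpha+\beta],\qquad[2\alpha+\beta+1,\ 2c+\beta-1],$$
respectively. So $\varphi(w)=\beta$. As $\alpha,\beta<c$, every increment along $u_1\cdots w\cdots u_3$ equals $1$.
\end{proof}

We call this filling the \emph{tripod} on $(u_1,u_2,u_3)$.

\begin{lemma}\label{lem:run}
The pattern $v_i\mapsto i$ $(0\le i\le2n)$ is blocked.
\end{lemma}

\begin{proof}
We first show that the following patterns are blocked.
$$
\begin{array}{c|l|l}
&\text{positions}&\text{colors modulo }2n\\ \hline
\pi_1&0,\ 1,\ n+1,\ n+2,\ 2n+1&0,\ 1,\ n,\ n+1,\ 0\\
\pi_2&0,\ n,\ n+1,\ 2n,\ 3n-1&0,\ n,\ n+1,\ 0,\ n+1\\
\pi_3&0,\ n,\ 2n,\ 3n-1&0,\ n,\ 0,\ n+1
\end{array}
$$
The pattern $\pi_1$ is blocked by Lemma~\ref{lem:oddannulus}, with $m=2n$, $j=n-1$, $k=n$, and all $s_i=0$.

For $\pi_2$, add the tripod on $(v_{3n-1},v_n,v_0)$, with $\alpha=2n-1$ and $\beta=n$. Consider the face containing $v_n\cdots v_{3n-1}$, numbered so that these vertices keep their positions. The path from $v_{3n-1}$ to $w$ occupies positions $3n-1,\dots,4n-1$ and has colors $n+1,\dots,2n+1$ modulo $2n$. So positions $-1,0,n,n+1,2n$ have colors $0,1,n,n+1,0$ modulo $2n$. This is a rotation of $\pi_1$, and we insert a filling that blocks it.

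For $\pi_3$, add the tripod on $(v_0,v_n,v_{2n})$, with $\alpha=\beta=n$. The face bounded by $v_0\cdots w\cdots v_{2n}$ and the arc $v_{2n}\cdots v_g$ carries $\pi_2$, and we insert a filling that blocks it.

Now take the pattern of the lemma and add the tripod on $(v_0,v_{2n-1},v_{2n})$, with all paths positive. Let $q_0\cdots q_{2n}$ be the path from $v_0$ to $v_{2n}$ through $w=q_1$. Every integer-valued extension has $\varphi(q_i)=i$. Let $r_1\cdots r_{2n}$ be the path from $w$ to $v_{2n-1}$. It has length $2n-1$ and goes from color $1$ to color $2n-1$. So one of its increments is $0$ and the others are $1$. Hence $\varphi(r_n)=n$ or $\varphi(r_{n+1})=n$.
\begin{itemize}
\item Suppose that $\varphi(r_n)=n$. The vertices $r_n,v_0,v_n,v_{2n-1}$ lie at positions $0,n,2n,3n-1$ on one face incident with $r_1\cdots r_{2n}$. Their colors are $n,0,n,2n-1$, so $n-\varphi$ gives $\pi_3$.
\item Suppose that $\varphi(r_{n+1})=n$. The vertices $r_{n+1},q_{2n},q_n,q_1$ lie at positions $0,n,2n,3n-1$ on the other such face. Their colors are $n,2n,n,1$, so $\varphi-n$ gives $\pi_3$.
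\end{itemize}
Inserting the corresponding filling into each of these two faces excludes both cases.
\end{proof}

\begin{proposition}\label{prop:three}
For $g=4n-1\ge7$ and $c=2n$, some link in $\PP_g$ has a positive gap.
\end{proposition}

\begin{proof}
Open a filling given by Lemma~\ref{lem:run}. Suppose that a $c$-map has $\varphi(x)=0$ and $\varphi(y)=c$. We may take it to be integer-valued. The path $P$ has length $c$, so its increments are all $1$ or all $-1$. Then $\varphi$ or $-\varphi$ extends the blocked pattern, a contradiction. So every $c$-map has $\|\varphi(x)-\varphi(y)\|<c$. The set of $c$-maps is compact, and hence the link has a positive gap.
\end{proof}

\subsection*{Proofs of the main results}

Theorem~\ref{thm:negative}(1) was proved in Section~\ref{sec:even}. For admissible $c$ we have $\theta>\eta$, so Lemma~\ref{lem:wheel} applies to the links of Propositions~\ref{prop:one}, \ref{prop:two}, and~\ref{prop:halve}. Neither these links nor the wheels built from them depend on $c$. Letting $\theta$ decrease to the lower end of its range, we obtain
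\begin{itemize}
\item a member of $\PP_g$ with $\chi_c\ge\rho(g+\frac13)$, for $g=5,9,13,\dots$;
\item a member of $\PP_g$ with $\chi_c\ge\rho(g+\frac23)$, for $g=6,10,14,\dots$;
\item a member of $\NN_g$ with $\chi_c\ge\rho(g+\frac13)$, for $g=7,11,15,\dots$.
\end{itemize}
The first and third items prove Theorem~\ref{thm:negative}(2). The first, with $g=5$, proves Corollary~\ref{cor:five}.

For Theorem~\ref{thm:girth}, the first two items cover $g\equiv1,2\pmod4$, and Theorem~\ref{thm:even} covers $g\equiv0\pmod 4$. If $g\equiv3\pmod4$ and $g\ge7$, then Proposition~\ref{prop:three} and Lemma~\ref{lem:wheel}, with $\eta=0$, give a member of $\PP_g$ with no $\frac{g+1}2$-map. The case $g=3$ is in~\cite{KN}. The second assertion of Theorem~\ref{thm:girth}, and with it Theorem~\ref{thm:hom}, now follows from Theorem~\ref{thm:upper}. \hfill$\Box$

\section{Tightness and discussion}\label{sec:discussion}

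The thresholds in Theorems~\ref{thm:girth} and~\ref{thm:hom} are exact, as is the value of $\chi_c(\NN_g)$ for even $g$. For odd $g$ we have not determined $\chi_c(\NN_g)$. We have shown only that it equals $\rho(g+\theta_g)$ for some $0\le\theta_g\le\frac13$.

\begin{problem}
Is $\chi_c(\NN_g)<\rho(g)$ for every odd $g$?
\end{problem}

For $g\equiv2\pmod4$, the construction in Section~\ref{sec:even} relies on positive triangles. Without them we obtain only $\chi_c(\PP_g)\ge\rho(g+\frac23)$. So, although $\chi_c(\NN_6)=3$, the following remains open.

\begin{problem}
Is there an $r<3$ such that every signed planar graph of girth at least $6$ is circular $r$-colorable?
\end{problem}

Finally, the Jaeger--Zhang conjecture asserts that planar graphs of odd girth at least $4k+1$ map to $C_{2k+1}$. In our notation, it says that the all-negative members of $\NN_{4k+1}$ satisfy $\chi_c\le\rho(4k+2)$. Our examples of girth $4k+1$ contain positive cycles of odd length, so they cannot be switched to be all-negative and do not refute it. They do show that the statement fails for general signatures, for every $k\geq1$. Any proof of the conjecture must therefore use the relation between the sign of a cycle and the parity of its length.

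\end{document}
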